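# Character factorisations under the Verschiebung operator: the general theorem, its converse, and prime factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albion proved that the Verschiebung operators factorise the Hamel–King functions $\mathcal X_\lambda(z;q)$. We extend his theorem to skew shapes and infinitely many independent parameters, with an exact non-vanishing criterion. We prove that no other family of the form $\sum_\nu\pi_\nu s_{\lambda/\nu}$ has factorisations of this kind. We then determine the factorisation into irreducibles for generic parameters and for the universal symplectic and orthogonal characters.

## 1. Introduction

Let $K$ be a field of characteristic $0$ and let $\Lambda=K[h_1,h_2,\dots]$ be the ring of symmetric functions. For $t\ge2$, the endomorphism $\varphi_t$ sends $h_k$ to $h_{k/t}$ if $t\mid k$, and to $0$ otherwise. We write $[P]=1$ if $P$ is true and $[P]=0$ if not.

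**Known results.** Littlewood and Richardson factorised $\varphi_ts_\lambda$, and Farahat and Macdonald treated skew Schur functions (see [A2] for the history). Lecouvey [Le] and Ayyer–Kumari [AK1] found symplectic and orthogonal analogues, which Albion [A1] lifted to universal characters.

To my knowledge, the most general result is Albion's [A2, Theorem 4.3]. It concerns the function of Hamel and King [HK],
$$\mathcal X_\lambda(z;q)=\det\big(h_{\lambda_i-i+j}+[j>-z]\,q\,h_{\lambda_i-i-j+1-z}\big),$$
which includes $\mathrm{sp}_\lambda=\mathcal X_\lambda(-1;1)$, $\mathrm o_\lambda=\mathcal X_\lambda(1;-1)$ and $\mathrm{so}^\pm_\lambda=\mathcal X_\lambda(0;\pm1)$. The theorem says that $\varphi_t\mathcal X_\lambda(z;q)$ vanishes unless the $t$-core of $\lambda$ has a certain symmetry and $\lambda$ contains an explicit minimal partition. In that case it is a product of factors, each involving one or two components of the $t$-quotient.

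Other recent work changes the specialisation [Ku, AK2, Mar] or adds flags to skew Schur functions [SK]. Two families of Albion's factors are known to split further [CK, AB], [A1, §6].

**What is new.**

* **Theorem A** extends Albion's theorem to skew shapes and to a separate parameter in every column. It covers the skew symplectic and orthogonal characters.
* **Theorem B** is the converse. Factorisation for all $t$ forces the determinantal form of Theorem A, including the existence of the integer $z$.
* **Theorem C** gives the prime factorisation for generic parameters, for all $t,z,\lambda,\mu$.
* **Theorem D** gives the prime factorisations of $\varphi_t\mathrm{sp}_\lambda$, $\varphi_t\mathrm o_\lambda$ and $\varphi_t\mathrm{so}^\pm_\lambda$.

For the remaining special values of the parameters we prove an irreducibility criterion (Theorem E), but not a full classification.

## 2. Statements

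### 2.1 Maya diagrams

A *Maya diagram* is a set $A=\{\alpha_i-i+c:i\ge1\}$, where the partition $\alpha$ is its *shape* and $c\in\mathbb Z$ is its *charge*. Its elements are *beads*, and $p\mapsto|A\cap[p,\infty)|$ is its *counting function*. Let $B(\lambda)$ be the diagram of shape $\lambda$ and charge $0$.

Suppose $A$ and $Y$ have the same charge and shapes $\alpha$ and $\eta$. The Jacobi–Trudi formula says that $s_{\alpha/\eta}=\det(h_{x-y})$, where $x\in A$ and $y\in Y$ run over the beads $\ge-n$, for large $n$. This is nonzero exactly when the counting function of $Y$ is everywhere at most that of $A$. We then write $Y\le A$.

For $0\le r<t$, *runner* $r$ is the class $r+t\mathbb Z$, identified with $\mathbb Z$ by $tk+r\mapsto k$. On it, $B(\lambda)$ induces a Maya diagram of shape $\lambda^{(r)}$ and charge $c_r(\lambda)$. These shapes form the $t$-quotient, and the charges encode the $t$-core. The shape $\lambda/\nu$ is *$t$-tileable* if $c_r(\lambda)=c_r(\nu)$ and $\nu^{(r)}\subseteq\lambda^{(r)}$ for all $r$.

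Besides standard material from [Mac], we use two known facts.

**(L)** [Mac, p. 91], [A1, Theorem 3.1]. We have $\varphi_ts_{\lambda/\nu}=0$ unless $\lambda/\nu$ is $t$-tileable. In that case $\varphi_ts_{\lambda/\nu}=\operatorname{sgn}_t(\lambda/\nu)\prod_rs_{\lambda^{(r)}/\nu^{(r)}}$, where $\operatorname{sgn}_t$ is $-1$ raised to the total height of any decomposition into $t$-ribbons.

**(I)** [BRW]. The skew Schur function of a connected shape is irreducible in $\mathbb Z[h_1,h_2,\dots]$.

Fact (I) also holds over $K$. Indeed, such a function has degree one in the largest $h_k$ that it involves, and coprimality of its two coefficients is preserved by field extension.

### 2.2 The general factorisation

Fix a partition $\mu$ and an integer $z$. Put $Y=B(\mu)$, $y_j=\mu_j-j$ and $x^*=z-1-x$. A bead $y\in Y$ is *eligible* if $y^*>y$ and $y^*\notin Y$. Give each eligible bead an arbitrary weight $q_y$, and put $q_y=0$ for the other beads. Call $y$ *active* if $q_y\neq0$. Define
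$$\mathcal X_{\lambda/\mu}(z;\mathbf q)=\det_{1\le i,j\le n}\big(h_{\lambda_i-i-y_j}+q_{y_j}h_{\lambda_i-i-y_j^*}\big),\qquad n\ge l(\lambda),\,l(\mu).\tag{1}$$
Increasing $n$ adds a last row $(0,\dots,0,1)$, so the value does not depend on $n$.

Suppose that all eligible beads have weight $q$. For $\mu=\varnothing$ we get $\mathcal X_\lambda(z;q)$. For $l(\mu)\le m$ and
$$(z,q)=(-2m-1,1),\qquad(-2m,1),\qquad(1-2m,-1),$$
we get the determinants for the skew characters $\mathrm{sp}^m_{\lambda/\mu}$, $\mathrm{so}^m_{\lambda/\mu}$ and $\mathrm o^m_{\lambda/\mu}$ in [JLW] and [AFHS, Theorem 2.2]. (Their terms with $y^*\in Y$ are removed by subtracting column $y^*$.)

For a finite set $I$ of active beads, let $Y_I=(Y\setminus I)\cup I^*$ and let $\mu_I$ be its shape. Put $w_y=(-1)^{|Y\cap(y,y^*)|}q_y$ and $w_I=\prod_{y\in I}w_y$. Each interval $(y,y^*)$ is stable under $*$, so it contains equally many beads of every $Y_I$. Expanding (1) by multilinearity and sorting the columns therefore gives
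$$\mathcal X_{\lambda/\mu}(z;\mathbf q)=\sum_Iw_I\,s_{\lambda/\mu_I}.\tag{2}$$

Now fix $t$ and $\lambda$. Let $\bar x\in\{0,\dots,t-1\}$ be the residue of $x$, and put
$$d_r=c_r(\lambda)-c_r(\mu),\qquad N(x)=|\{b\in Y:b>x,\ \bar b=\bar x\}|,$$
$$v_y=(-1)^{N(y)+N(y^*)+[\bar y>\overline{y^*}]}\,q_y,\qquad v_I=\prod_{y\in I}v_y.$$
A *block* is an orbit $O$ of $*$ on the runners, so $|O|\le2$. A finite set $I$ of active beads lying on $O$ is *admissible* if $c_r(\mu_I)=c_r(\lambda)$ for all $r\in O$. Define
$$R_O=\sum_{I\text{ admissible}}v_I\prod_{r\in O}s_{\lambda^{(r)}/\mu_I^{(r)}}.\tag{3}$$
A term vanishes if $I$ contains a bead below $-l(\lambda)$, so the sum is finite. It depends on $\lambda$ only through the restriction of $B(\lambda)$ to $O$.

**Theorem A.** *We always have $\varphi_t\mathcal X_{\lambda/\mu}(z;\mathbf q)=\pm\prod_OR_O$. This is nonzero if and only if all of the following hold:*

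1. *$\sum_{r\in O}d_r=0$ for every block $O$;*
2. *each runner $r$ with $d_r<0$ carries at least $|d_r|$ active beads;*
3. *$\lambda/\mu_{I_0}$ is $t$-tileable, where $I_0$ consists of the $|d_r|$ largest active beads on each such runner.*

*In that case the sign is $\operatorname{sgn}_t(\lambda/\mu_{I_0})\,w_{I_0}/v_{I_0}$.*

### 2.3 The converse

Consider any family $X_\lambda=\sum_\nu\pi_\nu s_{\lambda/\nu}$, with coefficients $\pi_\nu\in K$ that are independent of $\lambda$ and not all zero. Say that it *factors in pairs at $t$* if the runners can be partitioned into blocks $O$ of size at most two, with integers $k_O$ and $\Lambda$-valued functions $\Phi_O$, such that:

* $\varphi_tX_\lambda=0$ unless $\sum_{r\in O}c_r(\lambda)=k_O$ for all $O$;
* when these equations hold, $\varphi_tX_\lambda$ is a nonzero scalar times $\prod_O\Phi_O\big(B(\lambda)|_O\big)$.

This is the form of Albion's theorem. Here, however, the blocks and the functions $\Phi_O$ may depend arbitrarily on $t$, and the scalar may depend arbitrarily on $t$ and $\lambda$.

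**Theorem B.** *The family $(X_\lambda)$ factors in pairs at every $t\ge2$ if and only if there are $\mu$, $z$, $\mathbf q$ and $C\in K^\times$ with $X_\lambda=C\,\mathcal X_{\lambda/\mu}(z;\mathbf q)$ for all $\lambda$.*

### 2.4 Prime factors

**Theorem C.** *Let the weights of the active beads be independent indeterminates. If (3) has at least two nonzero terms, then $R_O$ is the greatest common divisor of its terms times one irreducible element of $\Lambda[\mathbf q]$.*

By (I), this greatest common divisor is a product of weights and of skew Schur functions of connected shapes. So Theorems A and C give the full prime factorisation.

Next let $\mu=\varnothing$ and $z\ge-1$, with all eligible beads active. Let $O=\{r,r'\}$ be a two-runner block with $c=d_r=-d_{r'}\ge0$. Put $\alpha=\lambda^{(r)}$, $\beta=\lambda^{(r')}$ and $a=1+(z-1-r-r')/t$, a nonnegative integer. We show in §3 that, up to a nonzero scalar, $R_O$ equals
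$$R=\sum_\theta\gamma_\theta\;s_{\alpha/(\theta+(a^{c+k}))}\;s_{\beta/(\theta'+(a^k))}.\tag{4}$$
Here $\theta$ runs over all partitions, $k$ is the Frobenius rank of $(\theta_{c+1},\theta_{c+2},\dots)$, every $\gamma_\theta$ is nonzero, and $\gamma_\varnothing=1$. If all weights equal $q$, then $\gamma_\theta=(-1)^{|\theta|}q^{2k}$, and (4) is Albion's factor $\mathrm{rs}_{\alpha,\beta}(a;c;q)$.

If $|z|\le1$ then $a=0$. If also $q=\pm1$, then (4) is Koike's universal character
$$\mathrm{rs}_{\alpha,\beta}=\mathrm{rs}_{\beta,\alpha}=\sum_\theta(-1)^{|\theta|}s_{\alpha/\theta}s_{\beta/\theta'}.$$
Write $\alpha\prec\beta$ if $B(\alpha)\subset B(\beta)+1$. Equivalently, for some $j\ge1$,
$$\alpha=(\beta_1+1,\dots,\beta_{j-1}+1,\beta_{j+1},\beta_{j+2},\dots).$$

**Theorem D.** *For nonempty $\alpha$ and $\beta$, the function $\mathrm{rs}_{\alpha,\beta}$ is reducible if and only if $\alpha=\beta$, $\alpha\prec\beta$ or $\beta\prec\alpha$. Its prime factorisations in these cases are given by*
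$$\mathrm{rs}_{\alpha,\alpha}=\mathrm{so}^+_\alpha\,\mathrm{so}^-_\alpha,\qquad\qquad \mathrm{rs}_{\alpha,\beta}=\mathrm o_\alpha\,\mathrm{sp}_\beta\quad(\alpha\prec\beta).$$

The first identity, and the second for $j>l(\beta)$, are the known splittings mentioned in §1.

Every other nonconstant factor $R_O$ of $\varphi_t\mathrm{sp}_\lambda$, $\varphi_t\mathrm o_\lambda$ or $\varphi_t\mathrm{so}^\pm_\lambda$ has, up to sign, a single Schur function as its top homogeneous component. It is therefore irreducible by (I). So Theorem D completes the prime factorisation of these functions. For example,
$$\varphi_2\,\mathrm{so}^+_{(3,3,2)}=-\mathrm{rs}_{(2),(1,1)}=-(h_2-1)(e_2-1).$$

Let $\rho\alpha$ be $\alpha$ with its first row deleted, and let $\kappa\alpha$ be $\alpha$ with its first column deleted. Let $\operatorname{hk}(\alpha)=\alpha_1+l(\alpha)-1$ be the largest hook length. We read $(a^{-1})$ as $\varnothing$.

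**Theorem E.** *In (4), let $a,c\ge0$ and let the $\gamma_\theta$ be arbitrary nonzero scalars. Assume $\alpha_{c+1}>a$ and $\beta_1>a$.*

1. *If $\operatorname{hk}(\alpha)>\operatorname{hk}(\beta)$, then $R$ is irreducible unless $s_\beta$ divides $s_{\rho\alpha/(a^{c-1})}\,s_{\kappa\alpha/(a^{c+1})}$.*
2. *If $\operatorname{hk}(\alpha)<\operatorname{hk}(\beta)$ and $c\ge1$, then $R$ is irreducible unless $s_{\alpha/(a^c)}$ divides $s_{\rho\beta}\,s_{\kappa\beta}$.*

For $c=0$, the roles of $\alpha$ and $\beta$ in part 1 may be exchanged.

## 3. Proof of Theorem A

We begin by sorting rows and columns by residue, as Farahat and Macdonald do in proving (L).

**Block decomposition.** Take $n=tM$ large in (1). The rows are indexed by the beads $x\ge-n$ of $B(\lambda)$, and the columns by the beads $y\ge-n$ of $Y$. Runner $r$ carries $M+c_r(\lambda)$ rows and $n_r=M+c_r(\mu)$ columns.

After applying $\varphi_t$, the entry $(x,y)$ vanishes unless $x$ and $y$ lie on the same block. If condition 1 fails, the determinant is zero and some $R_O$ is an empty sum. Otherwise the determinant is, up to sign, a product of determinants $\Delta_O$, one for each block.

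**Evaluation of $\Delta_O$.** Order the integers on $O$ first by residue and then by size. The map $*$ reverses this order. Hence the set of integers strictly between $y$ and $y^*$ in this order is stable under $*$. Let $b(y)$ be the number of column indices in that set. It does not change when other indices are replaced by their reflections.

Expand $\Delta_O$ by multilinearity and sort the columns. Up to a global sign, the term indexed by $I$ is $\prod_{y\in I}(-1)^{b(y)}q_y$ times a determinant that is block diagonal by runners. That determinant is $\prod_{r\in O}s_{\lambda^{(r)}/\mu_I^{(r)}}$ if $I$ is admissible, and $0$ otherwise.

If $|O|=1$, then $b(y)=N(y)-N(y^*)$, so $(-1)^{b(y)}q_y=v_y$. If $O=\{r<r'\}$, then
$$b(y)=\begin{cases}N(y)+n_{r'}-N(y^*)&\text{if }\bar y=r,\\ N(y^*)+n_{r'}-1-N(y)&\text{if }\bar y=r'.\end{cases}$$
Thus $(-1)^{b(y)}q_y=(-1)^{n_{r'}}v_y$. All admissible $I$ satisfy $|I|\equiv d_r\pmod 2$, so the extra sign is the same for every term. Hence $\Delta_O=\pm R_O$ in both cases.

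**Non-vanishing.** Every block has an admissible set exactly when conditions 1 and 2 hold. Assume this, and let $I_O$ be the part of $I_0$ lying on $O$. It is admissible.

Let $|O|=2$. For each active bead $y$ on $O$, call $y$ and $y^*$ *sites*. They lie on different runners, and $y<(z-1)/2<y^*$. The definition of $I_0$ gives the following.

> **(M)** On each runner of $O$, the sites occupied in $Y_{I_O}$ lie to the left of all empty sites. Passing to $Y_I$, for admissible $I$, vacates as many sites as it fills on each runner.

If $|O|=1$, then $I_O=\varnothing$, and each replacement $y\mapsto y^*$ moves a bead to the right.

In both cases, $\mu_I^{(r)}\supseteq\mu_{I_O}^{(r)}$ for all admissible $I$ and all $r\in O$, and the inclusion is strict if $I\ne I_O$. So if the term $I_O$ of (3) vanishes, then all terms vanish. Otherwise it is the unique term of top degree, and $R_O\neq0$. This proves the criterion.

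By (2) and (L), the top component of $\varphi_t\mathcal X_{\lambda/\mu}$ is then
$$w_{I_0}\operatorname{sgn}_t(\lambda/\mu_{I_0})\prod_rs_{\lambda^{(r)}/\mu_{I_0}^{(r)}}.$$
Comparing with the top component of $\prod_OR_O$ gives the sign. ∎

**Derivation of (4).** In the setting of (4), the map $*$ sends position $-1-i$ on either runner to position $a+i$ on the other. An admissible set $I$ consists of positions $-1-P$ on runner $r$ and $-1-P'$ on runner $r'$. Here $P,P'\subset\mathbb Z_{\ge0}$ satisfy $|P|=k$ and $|P'|=c+k$ for some $k$.

Let $\theta$ be the shape of the charge-$c$ diagram $(\mathbb Z_{<0}\setminus(-1-P))\cup P'$. Then $I\mapsto\theta$ is a bijection onto all partitions, and $k$ is the rank stated in (4). The two shapes $\mu_I^{(r)}$ and $\mu_I^{(r')}$ are $\theta+(a^{c+k})$ and $\theta'+(a^k)$. This gives (4) with $\gamma_\theta=v_I/v_{I_O}$.

Since $|\theta|=\sum P+\sum P'+k-\binom c2$, equal weights give $\gamma_\theta=(-1)^{|\theta|}q^{2k}$. Comparing (2) and (3), a one-runner block then gives $\mathcal X_{\lambda^{(r)}}(a;q)$ with $a=1+(z-1-2r)/t$. These are the factors in Albion's theorem.

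## 4. Proof of Theorem B

The "if" direction follows from Theorem A. Conversely, assume that the family factors in pairs at every $t$. Let $S=\{B(\nu):\pi_\nu\ne0\}$. The constant term of $\varphi_tX_\nu$ is $\pi_\nu$. So the following hold for every $t$.

* **(S1)** All members of $S$ have the same total charge on each block.
* **(S2)** If $A,A'\in S$, then $S$ contains the diagram that agrees with $A'$ on one block and with $A$ elsewhere.

**Step 1: finding the reflection.** An *edge* is a two-element set of the form $A\triangle A'$ with $A,A'\in S$. By (S1), the two ends of an edge lie on a single block, for every $t$. Consequently, *if two edges share a residue modulo $t$, then their ends occupy at most two residues.*

Taking $t$ large shows that distinct edges are disjoint. Given two edges, let $t$ be the distance between the largest and smallest of their four ends. If these two ends belonged to different edges, the edges would share a residue and occupy three. So the edges are nested, say $\{y,x\}$ and $\{y',x'\}$ with $y'<y<x<x'$.

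Take $t=x'-y$. Then $x'\equiv y\not\equiv x$, so $y'$ is congruent to $x$ or $y$. This forces $x'-y\le x-y'$. Taking $t=x-y'$ gives the reverse inequality. Hence $x+y=x'+y'$. So there is an integer $z$ such that every edge has the form $\{y,y^*\}$.

**Step 2: the support.** Let $A,A'\in S$, and take $t$ larger than the diameter of $A\triangle A'$. By (S1), each block contains zero or two points of $A\triangle A'$. By (S2), $A\triangle A'$ is a union of edges $e$ with $A\triangle e\in S$.

If $e=A_1\triangle A_2$ is any edge and $A\in S$, then $e$ meets $A\triangle A_1$ or $A\triangle A_2$. Since distinct edges are disjoint, it follows that $A\triangle e\in S$.

In particular, $A$ contains exactly one end of each edge. This is the lower end for all but finitely many edges. So some $Y=B(\mu)\in S$ contains all the lower ends. Declare these beads active. Then $S=\{Y_I\}$, where $I$ ranges over all finite sets of active beads. Write $\pi_I$ for $\pi_{\mu_I}$.

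**Step 3: the coefficients.** Let $y$ be active, and let $I$ be a nonempty set of active beads larger than $y$. Take $t=y^*-y$, and let $L$ be $I$ or $I\cup\{y\}$.

Suppose $\mu_L/\mu_J$ is $t$-tileable. Comparing counting functions at $y^*+1$ shows that $J$ has no bead smaller than $y$. The integers $y,y+1,\dots,y^*-1$ have distinct residues, so equality of the runner charges gives $J\setminus\{y\}=I$. By (L),
$$\varphi_tX_{\mu_I}=\pi_I,\qquad\varphi_tX_{\mu_{I\cup\{y\}}}=\pi_{I\cup\{y\}}+\epsilon\,\pi_Ih_1,\qquad\epsilon=(-1)^{|Y\cap(y,y^*)|}.$$
The same formulas hold with $\varnothing$ in place of $I$.

The edge of each bead in $I$ joins two distinct runners, neither of which contains $y$. These two runners form a block, so they avoid the block of $y$. The assumed factorisation therefore shows that
$$\varphi_tX_{\mu_{I\cup\{y\}}}\cdot\varphi_tX_{\mu}\qquad\text{and}\qquad\varphi_tX_{\mu_{\{y\}}}\cdot\varphi_tX_{\mu_I}$$
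are proportional. This gives $\pi_{I\cup\{y\}}/\pi_I=\pi_{\{y\}}/\pi_\mu$.

By induction on $|I|$, we obtain $\pi_I=\pi_\mu\prod_{y\in I}(\pi_{\{y\}}/\pi_\mu)$ for all $I$. Choose $q_y$ so that $w_y=\pi_{\{y\}}/\pi_\mu$. Then (2) gives $X_\lambda=\pi_\mu\mathcal X_{\lambda/\mu}(z;\mathbf q)$. ∎

## 5. Proof of Theorem C

Let $T_I\in\Lambda$ be the coefficient of $\prod_{y\in I}q_y$ in $R_O$, and call $I$ *effective* if $T_I\ne0$. The minimal admissible set $I_O$ of §3 is effective. Let $P$ be $R_O$ divided by the greatest common divisor of its terms. The weight $q_y$ occurs in $P$ exactly when $y\in I\triangle I_O$ for some effective $I$. Call such beads *movable*.

Suppose $P=FG$, where neither factor is a unit. A factor free of weights would divide every term of $P$, so both factors involve weights. Since $P$ has degree at most one in each weight, they involve disjoint sets of weights. Let $U$ be the set of beads whose weights occur in $F$. Then, for all $I$ and $J$,
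$$T_IT_J=T_{(I\cap U)\cup(J\setminus U)}\;T_{(J\cap U)\cup(I\setminus U)}.\tag{5}$$
We obtain a contradiction by showing that $U$ cannot separate two movable beads.

**Two runners, $O=\{r,r'\}$.** We use (M). Let $u$ be a site on runner $r$ that is vacated by an effective set $I$. Let $u'$ be a site on runner $r$ that is filled by an effective set $I'$. Both kinds of site exist, and every movable bead corresponds to one of them. Let $J$ be the admissible set that differs from $I_O$ only in the two beads corresponding to $u$ and $u'$.

On runner $r$, passing from $I_O$ to $J$ raises the counting function by one on $(u,u']$ and nowhere else. Let $u_0$ be the last site on this runner occupied in $Y_{I_O}$. By (M), $I$ raises the counting function by at least one on $(u,u_0]$, and $I'$ does so on $(u_0,u']$. Hence $Y_J\le B(\lambda)$ on runner $r$. The same argument applies on runner $r'$, where $I'$ vacates $u'^*$ and $I$ fills $u^*$. So $J$ is effective.

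If $U$ separated the two beads of $J\triangle I_O$, then (5) would give an effective set differing from $I_O$ in exactly one bead. No such set is admissible. Since $u$ and $u'$ were arbitrary, $U$ separates no two movable beads.

**One runner.** Let $y'<y$ be movable. Then $\{y\}$ and $\{y'\}$ are effective, because subsets of effective sets are effective.

Let $D(u,u')$ be the Jacobi–Trudi determinant of $\lambda^{(r)}/\mu^{(r)}$ with the columns $y,y'$ replaced by $u,u'$. The three-term Plücker relation gives
$$\begin{aligned}T_\varnothing T_{\{y,y'\}}-T_{\{y\}}T_{\{y'\}}&=D(y,y')D(y^*,y'^*)-D(y^*,y')D(y,y'^*)\\&=D(y,y^*)\,D(y',y'^*).\end{aligned}$$
Since $y'<y<y^*<y'^*$, both column sets in the last product are $\le Y_{\{y'\}}$ on this runner. So the product is nonzero. By (5), $U$ does not separate $y$ from $y'$. ∎

## 6. Proof of Theorem E

For $F\in\Lambda$, let $F_i$ be its homogeneous component of degree $\deg F-i$. We may assume $\gamma_\varnothing=1$.

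The term $\theta$ of (4) lies $2|\theta|+2ak$ below the top degree. So the two highest components of $R$ are $fg$ and $\gamma_{(1)}\tilde f\tilde g$, where $f=s_{\alpha/(a^c)}$, $g=s_\beta$, and
$$(\tilde f,\tilde g)=\begin{cases}(s_{\alpha/(a+1,a^{c-1})},\ s_{\beta/(1)})&\text{if }c\ge1,\\(s_{\alpha/(a+1)},\ s_{\beta/(a+1)})&\text{if }c=0.\end{cases}$$
By the hypotheses, $\tilde f\tilde g\neq0$, and $f$ and $g$ are irreducible by (I).

Suppose $R=FG$ is a nontrivial factorisation and that $f$ and $g$ are not proportional. We may take $F_0=f$ and $G_0=g$. Let $e\geq1$ be minimal with $(F_e,G_e)\ne(0,0)$. Then $F_eg+fG_e\ne0$, because $f$ and $g$ are coprime and $\deg F_e<\deg f$. So this is the second-highest component of $R$:
$$\gamma_{(1)}\tilde f\tilde g=F_e\,g+f\,G_e,\qquad e\ge2.\tag{6}$$

For part 1, put $m=\operatorname{hk}(\alpha)$ and $\hat\alpha=\rho\kappa\alpha$. Consider the derivation $\partial=(-1)^{l(\alpha)-1}p_m^\perp$, a nonzero multiple of $\partial/\partial p_m$. It commutes with skewing. By the Murnaghan–Nakayama rule, for every $\eta$,
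$$\partial s_{\alpha/\eta}=s_{\hat\alpha/\eta},\qquad\partial s_{\hat\alpha/\eta}=\partial s_{\beta/\eta}=0.$$
Since $\alpha_{c+1}>a$, we have $\partial f\ne0$. So $f$ and $g$ are indeed not proportional, and (6) applies.

Now $R$ has degree one in $p_m$, and $F$ involves $p_m$. Hence $\partial G=0$. Applying $\partial$ to (6) and eliminating $G_e$ shows that $g$ divides $\tilde g\,(\tilde f\,\partial f-f\,\partial\tilde f)$. As $g$ is prime and $\deg\tilde g<\deg g$, it divides $\tilde f\,\partial f-f\,\partial\tilde f$.

It remains to factor this expression. The diagram $B(\hat\alpha)$ arises from $B(\alpha)$ by moving the bead $x=\alpha_1-1$ to $y=-l(\alpha)$. The inner shape of $\tilde f$ arises from $C=B((a^c))$ by moving its largest bead $u$ to $a$.

Take the Jacobi–Trudi matrix with rows $B(\alpha)\cup\{y\}$ and columns $C\cup\{a\}$. Its determinant is $s_{\kappa\alpha/(a^{c+1})}$. Deleting both rows $x,y$ and both columns $u,a$ leaves $s_{\rho\alpha/(a^{c-1})}$. Deleting one of these rows and one of these columns gives $f$, $\tilde f$, $\partial f$ or $\partial\tilde f$. The Desnanot–Jacobi identity yields
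$$\tilde f\,\partial f-f\,\partial\tilde f=\pm\,s_{\rho\alpha/(a^{c-1})}\,s_{\kappa\alpha/(a^{c+1})}.$$
This proves part 1.

For part 2, exchange the roles of the two factors and take $m=\operatorname{hk}(\beta)$. The last identity becomes $\tilde g\,\partial g-g\,\partial\tilde g=\pm s_{\rho\beta}s_{\kappa\beta}$, and $f$ must divide it. ∎

## 7. Proof of Theorem D

### 7.1 The identities

Koike [Ko] proved that
$$\mathrm{rs}_{\alpha,\beta}=\det\begin{pmatrix}h_{\alpha_i-i+j}&h_{\alpha_i-i-j+1}\\h_{\beta_i-i-j+1}&h_{\beta_i-i+j}\end{pmatrix},$$
where the diagonal blocks have any sizes at least $l(\alpha)$ and $l(\beta)$. For $\alpha=\beta$, use $\det\left(\begin{smallmatrix}P&Q\\Q&P\end{smallmatrix}\right)=\det(P+Q)\det(P-Q)$.

Let $\alpha\prec\beta$, and take sizes $n$ and $n+1$ with $n$ large. Put $a_i=\alpha_i-i$ and $b_i=\beta_i-i+1$. Every $a_i$ is one of the $b$'s. The columns are $(h_{a_i+j};\,h_{b_i-j})$ for $j=1,\dots,n,0,-1,\dots,-n$.

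From each upper row $a_i$, subtract the lower row having the same value. The upper entries become $h_{a_i+j}-h_{a_i-j}$. Now add column $j$ to column $-j$, for each $j>0$. The upper right block vanishes, and the diagonal blocks have determinants
$$\det(h_{\alpha_i-i+j}-h_{\alpha_i-i-j})=\mathrm o_\alpha,\qquad\det(h_{\beta_i-i+j}+[j>1]h_{\beta_i-i-j+2})=\mathrm{sp}_\beta.$$
In both identities, each factor has a Schur function as its top component, so it is irreducible.

### 7.2 Good pairs

We prove the converse for every sum $R_{\alpha,\beta}=\sum_\theta\gamma_\theta s_{\alpha/\theta}s_{\beta/\theta'}$ with nonzero coefficients and $\gamma_\varnothing=1$.

Call $(\alpha,\beta)$ *good* if some such sum factors as $FG$ with $F_0=s_\alpha$, $G_0=s_\beta$ and $F_1=G_1=0$. If $\alpha\ne\beta$ are nonempty and $R_{\alpha,\beta}$ is reducible, then the pair is good by (6). For every good pair,
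$$\gamma_{(1)}s_{\alpha/(1)}s_{\beta/(1)}=F_2s_\beta+s_\alpha G_2.\tag{7}$$
In particular, a good pair of nonempty partitions has $\alpha\ne\beta$, since $s_\alpha$ does not divide $s_{\alpha/(1)}$. Goodness is preserved by exchanging the two partitions and by conjugating both.

**Lemma.** *If $(\alpha,\beta)$ is good, then so are $(\rho\alpha,\rho\beta)$, $(\kappa\alpha,\kappa\beta)$ and, for every $k\geq2$, the pair of $k$-cores.*

*Proof.* Let $\Psi$ be, respectively, $\sum_j\xi^jh_j^\perp$, $\sum_j\xi^je_j^\perp$ or $\exp(\xi p_k^\perp)$. Each is a ring homomorphism $\Lambda\to\Lambda[\xi]$ that commutes with skewing. Let $\bar\alpha$ be, respectively, $\rho\alpha$, $\kappa\alpha$ or the $k$-core of $\alpha$.

By the Pieri and Murnaghan–Nakayama rules, the leading term of $\Psi s_\alpha$ in $\xi$ has the form $C_\alpha\xi^{n_\alpha}s_{\bar\alpha}$ with $C_\alpha\ne0$. In the third case this uses that all ribbon decompositions of $\alpha/\bar\alpha$ have the same sign. Hence $\Psi R_{\alpha,\beta}$ has leading term $C_\alpha C_\beta\xi^{n_\alpha+n_\beta}R_{\bar\alpha,\bar\beta}$.

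The images of distinct homogeneous components cannot cancel. So $\deg_\xi\Psi F\ge n_\alpha$ and $\deg_\xi\Psi G\ge n_\beta$, and both must be equalities. The leading coefficients of $\Psi F$ and $\Psi G$, divided by $C_\alpha$ and $C_\beta$, give the required factorisation. ∎

### 7.3 The induction

Call $\alpha$ and $\beta$ *adjacent* if $\alpha\prec\beta$ or $\beta\prec\alpha$. We show by induction on $|\alpha|+|\beta|$ that every good pair of nonempty partitions is adjacent.

The explicit form of $\sigma\prec\tau$ gives two alternatives:

* **(a)** either $\sigma_1=\tau_1+1$ or $\sigma=\rho\tau$;
* **(b)** either $l(\sigma)=l(\tau)-1$ or $\tau=\kappa\sigma$.

**Case 1: $\operatorname{hk}(\alpha)\ne\operatorname{hk}(\beta)$.** Say $\operatorname{hk}(\alpha)>\operatorname{hk}(\beta)$. Theorem E with $a=c=0$, together with (I), gives $\beta=\rho\alpha$ or $\beta=\kappa\alpha$. Since $\rho\alpha\prec\alpha\prec\kappa\alpha$, the pair is adjacent.

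From now on, both largest hook lengths equal $m$. Put $d=\alpha_1-\beta_1=l(\beta)-l(\alpha)$.

**Case 2: one partition is a single row or column.** By symmetry, assume $\alpha=(m)$. Since $\beta\neq\alpha$, we have $l(\beta)\geq2$. If $l(\beta)=2$, then $\beta_1=m-1$ and $\alpha\prec\beta$. So suppose $l(\beta)\ge3$.

If $\beta$ is not a column, then $(m-1)$ and $\kappa\beta$ are adjacent by the Lemma and induction. But $1\le(\kappa\beta)_1\le m-3$, which contradicts (a) in either order.

If $\beta=(1^m)$, specialise $\sum_kh_kx^k$ to $1+x^{m-1}$. Since $m\ge3$, this gives $h_m=e_m=0$ and $h_{m-1}e_{m-1}\ne0$, contradicting (7).

**Case 3: neither partition is a row or a column.** By the Lemma and induction, both $(\rho\alpha,\rho\beta)$ and $(\kappa\alpha,\kappa\beta)$ are adjacent. We use
$$B(\rho\alpha)=(B(\alpha)\setminus\{\alpha_1-1\})+1,\qquad B(\kappa\alpha)=(B(\alpha)\cup\{-l(\alpha)\})-1.$$
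By symmetry, assume $\rho\alpha\prec\rho\beta$. Then $B(\alpha)\setminus\{\alpha_1-1\}\subset B(\beta)+1$. So $\alpha\prec\beta$ follows as soon as $\alpha_1-1\in B(\beta)+1$.

This holds if $d=1$. It also holds if $\kappa\alpha\prec\kappa\beta$, since then $B(\alpha)\subset(B(\beta)+1)\cup\{1-l(\beta)\}$, while $\alpha_1-1>0$.

We may therefore assume $d\neq1$ and $\kappa\beta\prec\kappa\alpha$. Then $B(\beta)\subset(B(\alpha)+1)\cup\{1-l(\alpha)\}$. If $d=-1$, then $1-l(\alpha)=-l(\beta)\notin B(\beta)$, so $\beta\prec\alpha$.

It remains to exclude $d\ne\pm1$. Applying (b) to $\rho\alpha\prec\rho\beta$ and (a) to $\kappa\beta\prec\kappa\alpha$ gives
$$\rho\beta=\rho\kappa\alpha=\kappa\beta.$$
So $\beta$ is a staircase $\delta_n=(n,n-1,\dots,1)$ with $n\ge2$, and $\rho\kappa\alpha=\delta_{n-1}$. Since $\operatorname{hk}(\alpha)=2n-1$, this forces $\alpha=(n,n,n-1,\dots,2)$.

Apply the Lemma with $k=2n-2$. Staircases have only odd hook lengths, so they are $k$-cores. Moving the beads $n-1$ and $n-2$ of $B(\alpha)$ to $1-n$ and $-n$ shows that the $k$-core of $\alpha$ is $\delta_{n-3}$, read as $\varnothing$ for $n\le3$.

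If $n\ge4$, the good pair $(\delta_n,\delta_{n-3})$ contradicts Case 1.

If $n\le3$, then $n_\beta=0$ in the proof of the Lemma, and that proof gives $G=R_{\varnothing,\beta}=s_\beta$. Thus $s_\beta$ divides every homogeneous component of $R_{\alpha,\beta}$. The lowest component is $\gamma_\beta s_{\alpha/\beta}$, which is nonzero of degree $n-1<|\beta|$. This contradiction completes the proof. ∎

## References

* [A1] S. P. Albion, *Universal characters twisted by roots of unity*, Algebr. Comb. 6 (2023), 1653–1676.
* [A2] S. Albion, *Character factorisations, $z$-asymmetric partitions and plethysm*, arXiv:2501.18520.
* [AFHS] S. P. Albion, I. Fischer, H. Höngesberg, F. Schreier-Aigner, *Skew symplectic and orthogonal characters through lattice paths*, European J. Combin. 122 (2024), 104000.
* [AB] A. Ayyer, R. E. Behrend, *Factorization theorems for classical group characters, with applications to alternating sign matrices and plane partitions*, arXiv:1804.04514.
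* [AK1] A. Ayyer, N. Kumari, *Factorization of classical characters twisted by roots of unity*, J. Algebra 609 (2022), 437–483.
* [AK2] A. Ayyer, N. Kumari, *Further results for classical and universal characters twisted by roots of unity*, arXiv:2501.00275.
* [BRW] F. Barekat, V. Reiner, S. van Willigenburg, *Corrigendum to "Coincidences among skew Schur functions"*, Adv. Math. 220 (2009), 1655–1656.
* [CK] M. Ciucu, C. Krattenthaler, *A factorization theorem for classical group characters, with applications to plane partitions and rhombus tilings*, arXiv:0812.1251.
* [HK] A. M. Hamel, R. C. King, *Extended Bressoud–Wei and Koike skew Schur function identities*, J. Combin. Theory Ser. A 118 (2011), 545–557.
* [JLW] N. Jing, Z. Li, D. Wang, *Skew symplectic and orthogonal Schur functions*, SIGMA 20 (2024), 041.
* [Ko] K. Koike, *On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters*, Adv. Math. 74 (1989), 57–86.
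* [Ku] N. Kumari, *Factorization of classical characters twisted by roots of unity: II*, arXiv:2212.12477.
* [Le] C. Lecouvey, *Parabolic Kazhdan–Lusztig polynomials, plethysm and generalized Hall–Littlewood functions for classical types*, European J. Combin. 30 (2009), 157–191.
* [Mac] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
* [Mar] C. Marín, *Schur polynomials twisted by roots of unity and reciprocal pairs: exactly three factors, and where they vanish*, arXiv:2608.09619.
* [SK] V. Sathish Kumar, *Flagged skew Schur polynomials twisted by roots of unity*, arXiv:2306.10289.
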